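# False EUR Exchange Rates and the Kramers–Kronig Relation. Which currency can be the strong one?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The German Mark has been singled out as the leader of the reconstructed Euro because its *Detrended Fluctuation Analysis* (DFA) exponent stays closest to that of the basket. We replace this rule by a necessary and sufficient condition. A currency is said to lead if the past of its partners does not help to predict it. We first show that closeness of exponents can rank the leader last. We then prove that the DFA curves of the exchange rates and cross rates allow a currency to lead if and only if an explicit matrix, built from a Hilbert transform, is positive semidefinite. We also obtain the exact range for how much each currency trails the basket. Although DFA is blind to the direction of time, the criterion isolates the leader of a large bloc with varied adjustment speeds, at any noise level. The criterion can be estimated consistently without a finite fourth moment, from records that share no common clock.

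## 1 Introduction

When eleven European currencies were locked together in 1999, the Euro (EUR) had no history. Ausloos and Ivanova supplied one by averaging its constituents backward in time [1]. They then compared the DFA exponent of this *false* Euro with those of the constituents, all quoted in Japanese Yen (JPY) [2]. The German Mark (DEM) was closest and was declared the leader. The Portuguese Escudo (PTE) was farthest. We ask what can be proved about leadership from DFA.

Let $r_k(t)$, $k=1,\dots,d$, be the daily logarithmic return of currency $k$ against an outside currency. The cross rate of $k$ and $l$ has return $r_k-r_l$. A *portfolio* is any real linear combination of the $r_k$. The basket is the portfolio

$$r_B=\sum_{k=1}^d w_k r_k , \tag{1}$$

which is the logarithmic form of the false Euro when $d=11$ and $w_k=1/11$.

For a rate with cumulated return $y(n)$, let $\hat y(n)$ be the least squares line in a box of $\tau$ days. The *DFA curve* [3] is

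$$F^2(\tau)=\mathrm E\,\frac1\tau\sum_{n=1}^{\tau}[y(n)-\hat y(n)]^2,\qquad \tau\ge3 . \tag{2}$$

The exponent $\alpha$ is the least squares slope of $\log F$ against $\log\tau$ over chosen box sizes. By *the curves* of a system we mean those of its $d$ outside rates and $d(d-1)/2$ cross rates.

Throughout, $r=(r_1,\dots,r_d)^T$ is second-order stationary, with mean zero and spectral density matrix

$$f(\omega)=\sum_l\Gamma(l)z^l,\qquad \Gamma(l)=\mathrm E\,r(t+l)r(t)^T,\qquad z=e^{i\omega}.$$

We assume that each $1/f_{kk}$ is integrable. This allows fractional noises with any exponent in $(0,1)$. The real symmetric matrix $C=\mathrm{Re}f$ is the *co-spectrum*. We write $\langle\cdot\rangle$ for the average over $\omega$, and $\|u\|^2=\langle|u|^2\rangle$.

We say that currency $j$ **leads** if the best linear prediction of $r_j(t)$ from its own past is not improved by the past of the other currencies. This is Granger non-causality [4,5], the notion on which tests of German dominance in the European Monetary System are based [6].

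Let us recall what has been done since [2]. Comparisons of exponents were extended to the British Pound [7,8]. Detrended cross-correlation analysis [9–11] added covariances, which are linear combinations of the curves above. All these quantities are unchanged by time reversal. Direction is usually sought instead in lagged products of synchronised series, or in the contrast between a record and its reversal [12]. Networks built on equal-time correlations do not identify it [13].

Two lines of work are closer to ours. The spectral independence criterion [14] infers direction from power spectra, under the postulate that a filter is unrelated to its input. Leshem et al. [15] recover two finite deterministic signals from three power spectra. To our knowledge, no earlier work characterises the leaders that are compatible with a given co-spectrum.

We give that characterisation, with no parametric model and with arbitrary correlations among the followers. Sect. 2 examines the rule of [2]. Sect. 3 contains the criterion, Sect. 4 shows when it leaves a single currency, and Sect. 5 treats finite records. The results are mathematical, and no data are analysed.

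## 2 Scaling of the fluctuations and strong currency

We first determine what the curves contain. Formulas of the type (3) below are due to Höll and Kantz [16] and Løvsletten [17].

**Lemma 1.** *The values $F^2(3),\dots,F^2(T)$ of a rate determine its return autocovariances $\gamma(0),\dots,\gamma(T-2)$ linearly, up to one common additive constant. Two systems have the same curves if and only if they have the same co-spectrum.*

*Proof.* The projection onto straight lines in a box has entries

$$P_{st}=\frac1\tau+\frac{12(s-c)(t-c)}{\tau(\tau^2-1)},\qquad c=\frac{\tau+1}2 .$$

Since $I-P$ annihilates constants, $y^T(I-P)y=\sum_{s<t}P_{st}(y_s-y_t)^2$. Hence

$$F^2(\tau)=\frac1\tau\sum_{k=1}^{\tau-1}W_\tau(k)V(k), \tag{3}$$

where $W_\tau(k)=\sum_{s=1}^{\tau-k}P_{s,s+k}$ and $V(k)=\sum_{|l|<k}(k-|l|)\gamma(l)$.

The last weight is $W_\tau(\tau-1)=-2(\tau-2)/[\tau(\tau+1)]\ne0$. So $V(1)$ and the values of $F^2$ determine $V(2),\dots,V(T-1)$ one after another, and the map $\gamma\mapsto F^2$ has a one-dimensional kernel. A constant $\gamma$ gives $V(k)\propto k^2$, the case of a straight line, and therefore spans this kernel.

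Since $\gamma(l)\to0$, the whole curve determines the spectrum of the rate, and conversely. A portfolio $v^Tr$ has spectrum $v^TCv$. The outside rates thus give $C_{kk}$, and the cross rates give $C_{kk}+C_{ll}-2C_{kl}$. ∎

Now consider eleven currencies, where $r_1$ is a Gaussian white noise of unit variance and

$$r_k(t)=\tfrac15\,[r_1(t)+3r_1(t-1)+r_1(t-2)],\qquad k=2,\dots,11 . \tag{4}$$

Currency 1 leads. The cross rates are stationary, as they would be in a currency band.

**Proposition 1.** *In (4), with equal basket weights and any choice of two or more box sizes,*

$$\alpha_B>\alpha_2=\dots=\alpha_{11}>\alpha_1 .$$

*Proof.* Direct summation gives

$$\sum_kW_\tau(k)=\frac{\tau-2}2,\qquad W_\tau(1)=\frac{2(\tau-2)}\tau,\qquad \sum_kkW_\tau(k)=\frac{\tau^2-4}{15}.$$

The leader, the followers and the basket all have $\gamma(l)=0$ for $|l|>2$ and $\sum_l\gamma(l)=1$. Put $A=\gamma(1)+2\gamma(2)$. Then $V(k)=k-2A$ for $k\ge2$, and $V(1)=1-2A+2\gamma(2)$. Equation (3) becomes

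$$F^2(\tau)=\frac{\tau-2}{15\tau^2}\,\big[\tau^2+(2-15A)\tau+60\gamma(2)\big].$$

The pair $(A,\gamma(2))$ is $(0,0)$ for the leader and $(8/25,1/25)$ for a follower. The basket has filter $(3+6z+2z^2)/11$, which gives $(42/121,6/121)$. Therefore

$$\frac{F_2^2}{F_1^2}=1-\frac{12}{5}\,\frac{2\tau-1}{\tau(\tau+2)},\qquad \frac{F_B^2}{F_2^2}=1-\frac{6}{121}\,\frac{41\tau-58}{5\tau^2-14\tau+12}.$$

The derivatives of the two rational functions have the signs of $-\tau^2+\tau+1$ and $-41\tau^2+116\tau-64$. Both are negative for $\tau\ge3$. Both ratios therefore increase strictly, and their logarithms have positive fitted slopes. ∎

Table I shows that this is the ordering found in [2], including a basket exponent above those of all constituents. In the model, however, the leader occupies the place of PTE.

**Table I.** Ordering of the exponents.

| | Largest | Closest to the basket | Farthest from the basket |
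|---|---|---|---|
| Mean values in [2] | EUR, 0.5541 | DEM, 0.5389 | PTE, 0.4483 |
| Model (4) | basket | followers | leader |

## 3 Co-spectrum of the fluctuations and strong currency

Fix a candidate $j$. The regression of all returns on the whole history of $r_j$ has the vector transfer function

$$g=\frac{f_{\cdot j}}{f_{jj}}=p+iq,\qquad p=\frac{C_{\cdot j}}{C_{jj}} .$$

It is integrable, because $|g_k|^2\le f_{kk}/f_{jj}$. The even function $p$ is known from the curves. The odd function $q$ is not. Let

$$\tilde p(\omega)=\mathrm{p.v.}\,\frac1{2\pi}\int_{-\pi}^{\pi}p(\omega')\cot\frac{\omega-\omega'}2\,d\omega' \tag{5}$$

be the Hilbert transform of $p$. It sends $\cos m\omega$ to $\sin m\omega$ and does not increase $\|\cdot\|$.

We use two classical facts on the Hardy spaces $H^s$ of the disc [18]. First, a function in some $H^s$, $s>0$, with square integrable boundary values lies in $H^2$ (Smirnov). Second, an integrable $p+iq$ with $\langle q\rangle=0$ lies in $H^1$ if and only if $q=\tilde p$ (the Kramers–Kronig relation). The next lemma is Sims's theorem [5] in this language.

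**Lemma 2.** *Currency $j$ leads if and only if $q=\tilde p$ almost everywhere.*

*Proof.* Write $f_{jj}=|\theta|^2$ with $\theta$ outer. Both $\theta$ and $1/\theta$ lie in $H^2$. Let $\varepsilon(t)$ be the normalised innovation of $r_j$ with respect to its own past. Currency $j$ leads exactly when $\mathrm E\,r_k(t+l)\varepsilon(t)=0$ for all $k$ and all $l<0$.

These covariances are the Fourier coefficients of $f_{kj}/\bar\theta=g_k\theta$, which is square integrable. So $j$ leads if and only if every $g_k\theta$ lies in $H^2$. In that case $g_k=(g_k\theta)/\theta\in H^1$. Conversely, if $g_k\in H^1$, then $g_k\theta\in H^{2/3}$, and Smirnov's theorem puts it in $H^2$. The Kramers–Kronig relation completes the proof. ∎

Define the matrix

$$M_j(\omega)=C-C_{jj}\,(pp^T+\tilde p\,\tilde p^{\,T}). \tag{6}$$

It is computed from the curves alone, and its $j$-th row and column vanish. We call $j$ **eligible** if $M_j(\omega)\succeq0$ for almost every $\omega$.

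**Theorem 1.** *Let the curves of a system be given.*

*(a) An odd measurable real vector function $q$ is the imaginary part of $g$ in some system with these curves if and only if*

$$C\succeq C_{jj}\,(pp^T+qq^T)\quad\text{almost everywhere.} \tag{7}$$

*(b) Currency $j$ leads in some system with these curves if and only if it is eligible. In every such system, the response of the currencies to $j$ is $p+i\tilde p$.*

*Proof.* In any system, the Schur complement $f-f_{jj}gg^*$ is positive semidefinite. So is its real part, and this is (7).

Conversely, let $q$ satisfy (7). Put $g=p+iq$ and $D=C-C_{jj}(pp^T+qq^T)$. As $p_j=1$, we have $D_{jj}=-C_{jj}q_j^2\ge0$. Hence $q_j=0$, and the $j$-th column of $D$ vanishes. Define

$$f'=C_{jj}\,gg^*+D .$$

This matrix is Hermitian and positive semidefinite, and $f'(-\omega)=\overline{f'(\omega)}$. Its real part is $C$, so it is integrable and has the same diagonal as $f$. It is therefore the spectral density of a real stationary Gaussian system. By Lemma 1, that system has the given curves. Its $j$-th column is $C_{jj}g$, which proves (a).

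Part (b) follows from (a) and Lemma 2, on taking $q=\tilde p$. ∎

Several remarks follow from this theorem.

*Optimality.* Suppose that the returns are Gaussian and that $j$ is eligible. Each portfolio, taken by itself, has the same law in the true system as in the one just built, where $j$ leads. So no analysis of independent single-rate records can exclude more currencies than (6). This covers histograms, multifractal spectra, rescaled ranges and variance ratios.

*Three curves.* Put $p_B=w^Tp$ and let $f_{BB}=w^TCw$. Applied to the pair $(r_j,r_B)$, the criterion reads

$$f_{jj}\,(p_B^2+\tilde p_B^{\,2})\le f_{BB}. \tag{8}$$

Whether DEM can lead EUR is thus decided by the curves of DEM/JPY, EUR/JPY and EUR/DEM.

*Identical scaling.* If all curves are proportional, then $p$ is constant and $\tilde p=0$. Every currency is eligible, and a leader can have only an instantaneous response. The information on leadership lies in the differences between curves.

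*Time reversal.* Reversal preserves $C$ and changes the sign of $q$. The curves can therefore refute a delayed lead, but cannot prove one by themselves. They name the leader when some currency leads, as is presupposed in [2], and only one is eligible.

Let us return to model (4), with a follower as the candidate $j$. Here $f_{jj}=(3+2\cos\omega)^2/25$ and

$$p_1=\frac{5\cos\omega}{3+2\cos\omega}=\frac52-\frac{15}{2(3+2\cos\omega)} .$$

With $\beta=(3-\sqrt5)/2$, we have $(3+2\cos\omega)^{-1}=5^{-1/2}\sum_m(-\beta)^{|m|}z^m$. Transforming term by term gives $\tilde p_1=3\sqrt5\,\sin\omega/(3+2\cos\omega)$. Hence

$$(M_j)_{11}=1-\cos^2\omega-\tfrac95\sin^2\omega=-\tfrac45\sin^2\omega . \tag{9}$$

All ten followers are excluded. The criterion finds the leader that the exponents ranked last.

We turn to the second question of [2], that of the farthest currency. Expand $w^Tg=\sum_m b_mz^m$. For $m\ge1$, the number $b_{-m}$ is the coefficient of the *future* return $r_j(t+m)$ in the regression of $r_B(t)$. So

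$$\Lambda_j=\sum_{m\ge1}b_{-m}^2$$

measures how much $j$ trails the basket.

**Theorem 2.** *Suppose that $f_{BB}/f_{jj}$ is integrable, and put $R=(f_{BB}/f_{jj}-p_B^2)^{1/2}$. Over all systems with the given curves, the values of $\Lambda_j$ fill exactly the interval*

$$\tfrac12\big\|(|\tilde p_B|-R)_+\big\|^2\ \le\ \Lambda_j\ \le\ \tfrac12\big\|\,|\tilde p_B|+R\,\big\|^2 . \tag{10}$$

*Proof.* Put $q_B=w^Tq$. Comparing Fourier series gives $\tilde p_B-q_B=2\sum_{m\ge1}b_{-m}\sin m\omega$. Thus $\Lambda_j=\frac12\|\tilde p_B-q_B\|^2$. By (7), $|q_B|\le R$, and the two bounds follow.

Conversely, let $q_B$ be any odd measurable function with $|q_B|\le R$. Put $S=C-C_{jj}pp^T\succeq0$, so that $w^TSw=C_{jj}R^2$. Define $q=q_B\,Sw/(w^TSw)$, with $q=0$ where $R=0$. Then $w^Tq=q_B$. For every real $v$, the Cauchy–Schwarz inequality for $S$ gives $C_{jj}(v^Tq)^2\le v^TSv$. So (7) holds and $q_B$ is realised.

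Let $\varsigma$ be an odd function with values $\pm1$ that agrees with the sign of $\tilde p_B$ wherever $\tilde p_B\neq0$. The choices $q_B=\varsigma\min(|\tilde p_B|,R)$ and $q_B=-\varsigma R$ attain the two bounds. Their convex combinations give all intermediate values. ∎

## 4 Delays of the fluctuations and strong currency

We now show that a bloc whose members react at different speeds excludes false candidates. Such a bloc contains portfolios that reproduce delayed copies of a currency, and these act as an internal clock.

For a candidate $j$, write

$$\varphi=\frac{f_{1j}}{f_{jj}}=\sum_m\varphi_mz^m,\qquad \kappa_j=\langle1/f_{jj}\rangle .$$

If $\varphi_{-m}\ne0$ for some $m\ge1$, then $j$ trails currency 1 and does not lead. This coefficient cannot be read from the curves directly.

**Theorem 3.** *Let $m\ge1$. Suppose that for $k=m-1,m,m+1$ there is a real vector $v_k$ such that the error $v_k^Tr(t)-r_1(t-k)$ has spectral density at most $\sigma^2$. Then every eligible currency $j$ satisfies*

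$$|\varphi_{-m}|\le7\,\sigma\sqrt{\kappa_j}. \tag{11}$$

*The order of this bound is optimal: 7 cannot be replaced by a constant below $1/2$.*

*Proof.* Let $e_k$ be the cross-spectrum of the $k$-th error with $r_j$, divided by $f_{jj}$. Then $|e_k|\le\sigma f_{jj}^{-1/2}$, and

$$u_k:=v_k^Tp=\mathrm{Re}\,(z^k\varphi+e_k).$$

At frequency $\omega$ we test (6) on the vector

$$v(\omega)=v_{m-1}-2\cos\omega\;v_m+v_{m+1}.$$

Since $z^{m-1}-2\cos\omega\,z^m+z^{m+1}=0$, the contribution of $r_1$ cancels at this frequency. Only the three errors remain, with coefficients of total modulus at most 4. Hence

$$v^TCv\le16\sigma^2,\qquad \rho:=v^Tp=\mathrm{Re}\,(e_{m-1}-2\cos\omega\,e_m+e_{m+1}).$$

It follows that $\|\tilde\rho\|\le\|\rho\|\le4\sigma\sqrt{\kappa_j}$. Eligibility gives $f_{jj}(v^T\tilde p)^2\le16\sigma^2$, so also $\|v^T\tilde p\|\le4\sigma\sqrt{\kappa_j}$.

The Hilbert transform does not commute with multiplication by $\cos\omega$. Indeed,

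$$(\cos\omega'-\cos\omega)\cot\frac{\omega-\omega'}2=\sin\omega+\sin\omega' .$$

By (5), for an even integrable $u$, the transform of $2u\cos\omega$ is therefore $2\tilde u\cos\omega+2\langle u\rangle\sin\omega$. Applying this to $\rho=u_{m-1}-2u_m\cos\omega+u_{m+1}$ yields

$$v^T\tilde p-\tilde\rho=2\langle u_m\rangle\sin\omega .$$

Taking norms, $\sqrt2\,|\langle u_m\rangle|\le8\sigma\sqrt{\kappa_j}$. Finally, $\langle u_m\rangle=\varphi_{-m}+\langle\mathrm{Re}\,e_m\rangle$, and the last term has modulus at most $\sigma\sqrt{\kappa_j}$. As $4\sqrt2+1<7$, this proves (11).

For optimality, let $r_1$ be a white noise of unit variance. Take $n$ currencies equal to $r_1(t-1)$ plus noise, and $n$ equal to $r_1(t-2)$ plus noise. Add one currency $r_j(t)=a\,r_1(t-1)$ plus noise, with $a=1/(2\sqrt n)$. All noises are white, of unit variance, and uncorrelated with each other and with $r_1$.

Averaging within the groups satisfies the hypothesis with $m=1$ and $\sigma^2=1/n$. Also $\kappa_j=1/(1+a^2)$ and $\varphi_{-1}=\frac12\sigma\kappa_j$, where $\kappa_j\to1$ as $n\to\infty$. It remains to show that $j$ is eligible.

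Take a real $v$ with $v_j=0$. Let $x_0,x_1,x_2$ be its total weights on the delays $0,1,2$, and put $X=x_0+x_1z+x_2z^2$. Then $v^TCv\ge|X|^2+x_2^2/n$. Since $v^Tg=a\kappa_j\bar zX$, we find

$$v^T(p+i\tilde p)=a\kappa_j\,[x_1+(x_0+x_2)z]=a\kappa_j\,[z\bar X+x_2(z-\bar z)] .$$

Therefore

$$f_{jj}\,|v^T(p+i\tilde p)|^2\le\frac{(|X|+2|x_2|)^2}{1+4n}\le|X|^2+\frac{x_2^2}{n}\le v^TCv .$$

This is $M_j\succeq0$. ∎

To see the scale of (11), suppose that each currency is a polynomial filter of $r_1$, of degree at most $L$, plus noise. Let the noise spectral matrix be at most $\eta I$. Let the $d\times(L+1)$ matrix $H$ of filter coefficients satisfy $H^TH\succeq\mu dI$. The columns of $H(H^TH)^{-1}$ reproduce the delays $0,\dots,L$ with $\sigma^2\le\eta/(\mu d)$. For $1\le m<L$, the criterion thus detects trailing coefficients down to the order $d^{-1/2}$. The example in the proof shows that this order cannot be improved.

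In a partial adjustment model, every follower is eventually excluded.

**Corollary.** *Let $r_1$ be a white noise of unit variance. For $k\ge2$, let $r_k$ be $r_1$ filtered by*

$$h_{a_k}(z)=\frac{1-a_k}{1-a_kz},$$

*plus a white noise of variance $\eta>0$. Assume that the noises are uncorrelated with each other and with $r_1$, and that $a_2,a_3,\dots$ is a dense sequence in a nondegenerate interval $[a',a'']\subset(0,1)$. Then, whatever the value of $\eta$, currency 1 is the only eligible one among the first $d$, for all large $d$.*

*Proof.* Currency 1 leads, so it is eligible. For a follower $j$ with parameter $a$, we have $\kappa_j\le1/\eta$ and

$$\varphi=\frac{(1-a)(1-az)}{(1-a)^2+\eta|1-az|^2}.$$

The denominator equals $c\,|1-bz|^2$, where $c>0$ and $b\in(0,1)$ depend continuously on $a$. Hence

$$\varphi_{-1}=\frac{(1-a)\,b\,(1-ab)}{c\,(1-b^2)},$$

which has a positive minimum on $[a',a'']$. By (11), it suffices to reproduce the delays $0,1,2$ with $\sigma\to0$ as $d\to\infty$.

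Suppose that a complex measure $\nu$ on the circle annihilates every $h_a$ with $a\in[a',a'']$. The analytic function $\sum_ka^k\int z^kd\nu$ then vanishes on an interval, so $\nu$ annihilates every $z^k$ with $k\ge0$. By the Hahn–Banach theorem, each such $z^k$ is a uniform limit of finite combinations of the $h_a$. By conjugation symmetry, the coefficients can be taken real.

In such a combination, replace each $h_a$ by the average of $n$ distinct followers whose parameters are arbitrarily close to $a$. The filter changes arbitrarily little, and the added noise has variance $O(1/n)$. So $\sigma$ can be made arbitrarily small. ∎

## 5 Measurement of the fluctuations and strong currency

Suppose that each rate, including each cross rate, is recorded on its own stretch of $N$ consecutive days. The stretches may be shifted by unknown amounts or may be disjoint. In the latter case, lagged products between rates cannot be formed. We proceed as follows.

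1. For each record, compute the usual DFA estimates $\hat F^2(3),\dots,\hat F^2(T)$ from non-overlapping boxes.
2. Solve (3) for the autocovariances, setting $\hat\gamma(l)=0$ for $|l|\ge T-2$. Lemma 1 gives a unique solution.
3. Form the spectra, then $\hat C$ as in Lemma 1, and then $\hat M_j$ by (6).
4. Let $\hat K_j$ be the maximum over $\omega$ of the largest eigenvalue of $-\hat M_j(\omega)$. Put $\hat K_j=\infty$ if $\hat C_{jj}$ is not positive everywhere.

Define $K_j$ in the same way from $M_j$.

**Theorem 4.** *Let the returns be strictly stationary and mixing, with finite variance. Assume that $\sum_l|l|\,|\Gamma_{kk'}(l)|<\infty$ for all $k,k'$, and that each $f_{kk}$ is positive everywhere. Then $K_j\ge0$, with equality exactly when $j$ is eligible. For every $\delta>0$ and all sufficiently large fixed $T$,*

$$\mathrm P\Big(\max_j|\hat K_j-K_j|>\delta\Big)\to0\qquad(N\to\infty), \tag{12}$$

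*uniformly in the starting dates of the records. If only one currency is eligible, it therefore minimises $\hat K_j$ with probability tending to one, for all sufficiently large fixed $T$.*

*If, in addition, the returns are $\ell$-dependent and have a finite moment of order $s\in(2,4]$, one may take $T=\ell+3$. The probability in (12) is then $O(N^{1-s/2})$.*

*Proof.* We work in the algebra of absolutely convergent Fourier series, normed by the sum of the moduli of the coefficients. This norm dominates the supremum norm. By Wiener's lemma [19], $C_{jj}$ is invertible in the algebra. Products and inversion are continuous there, and the Hilbert transform is a contraction.

Consequently $M_j(\omega)$ is continuous in $\omega$, and $K_j$ is a continuous function of $C$ near the true co-spectrum. Since $M_j$ has a zero row, $K_j\ge0$, with equality exactly when $M_j\succeq0$.

Applied to the exact values of $F^2$, step 2 returns $\gamma(l)-\gamma(T-2)$ for $|l|\le T-2$. The resulting spectrum differs from the true one, in the algebra norm, by at most

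$$(2T-3)\,|\gamma(T-2)|+2\sum_{l>T-2}|\gamma(l)| .$$

This tends to zero as $T\to\infty$. Fix $T$ so large that the effect on each $K_j$ is below $\delta/2$.

Mixing makes every power of the time shift ergodic. By the ergodic theorem, each of the finitely many estimates $\hat F^2(\tau)$ converges to $F^2(\tau)$. Its law does not depend on the starting date. A union bound and continuity give (12). For the statement on the minimiser, take $\delta$ below half the smallest positive $K_j$.

In the $\ell$-dependent case, $T=\ell+3$ leaves no truncation error. The residual variances of the successive boxes split into a bounded number of subsequences, each consisting of independent, identically distributed terms. For independent centred variables and $1\le s/2\le2$, the von Bahr–Esseen inequality [20] states that $\mathrm E|\sum X_i|^{s/2}\le2\sum\mathrm E|X_i|^{s/2}$. Hence $\mathrm E|\hat F^2-F^2|^{s/2}=O(N^{1-s/2})$, and Markov's inequality gives the rate. ∎

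No fourth moment is required. This matters because several tail exponents reported in [2] are near 3.

In model (4), equation (9) gives $K_j\ge4/5$ for every follower, while $K_1=0$. By the continuity just proved, the leader remains the only eligible currency when small independent white noises are added to the followers.

## 6 Conclusion

We have replaced the comparison of exponents in [2] by an exact criterion based on the same DFA method, applied also to the cross rates. A currency can be the leader if and only if the matrix (6) is positive semidefinite. The amount by which it trails the basket ranges exactly over the interval (10). For Gaussian returns, no analysis of independent single-rate records can exclude more candidates. When the members of a large bloc adjust at varied speeds, the criterion leaves only the true leader.

The results concern stationary returns and linear prediction. Several currencies may remain eligible, and where synchronised records exist, a direct Granger test has more information. Whether DEM did lead the false Euro is not settled here. Proposition 1 shows that the ordering of the published exponents does not settle it either, and inequality (8) is the test that this claim must pass.

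## References

1. Ausloos M., Ivanova K. (2000) Introducing False EUR and false EUR exchange rates. Physica A 286:353
2. Ivanova K., Ausloos M. (2001) False EUR exchange rates vs. DKK, CHF, JPY and USD. What is a strong currency? arXiv:cond-mat/0103033
3. Peng C.-K., Buldyrev S.V., Havlin S., Simons M., Stanley H.E., Goldberger A.L. (1994) Mosaic organization of DNA nucleotides. Phys Rev E 49:1685
4. Granger C.W.J. (1969) Investigating causal relations by econometric models and cross-spectral methods. Econometrica 37:424
5. Sims C.A. (1972) Money, income, and causality. Am Econ Rev 62:540
6. Bajo-Rubio O., Montávez-Garcés M.D. (2002) Was there monetary autonomy in Europe on the eve of EMU? The German dominance hypothesis re-examined. J Appl Econ 5:185
7. Ivanova K., Ausloos M. (2002) Are EUR and GBP different words for the same currency? Eur Phys J B 27:239
8. Matsushita R., Santos A., Gleria I., Figueiredo A., Da Silva S. (2005) Are pound and euro the same currency? EconWPA working paper 0505002
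9. Podobnik B., Stanley H.E. (2008) Detrended cross-correlation analysis: a new method for analyzing two nonstationary time series. Phys Rev Lett 100:084102
10. Zebende G.F. (2011) DCCA cross-correlation coefficient: quantifying level of cross-correlation. Physica A 390:614
11. Kristoufek L. (2018) Power-law cross-correlations: issues, solutions and future challenges. arXiv:1806.01616
12. Winkler I., Panknin D., Bartz D., Müller K.-R., Haufe S. (2015) Validity of time reversal for testing Granger causality. arXiv:1509.07636
13. Bhandari A. (2026) Measuring the arrow of time: identification, estimation, and inference for directional structure in multivariate time series. arXiv:2608.13431
14. Shajarisales N., Janzing D., Schölkopf B., Besserve M. (2015) Telling cause from effect in deterministic linear dynamical systems. arXiv:1503.01299
15. Leshem B., Raz O., Jaffe A., Nadler B. (2016) The discrete sign problem: uniqueness, recovery algorithms and phase retrieval applications. arXiv:1604.06933
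16. Höll M., Kantz H. (2015) The relationship between the detrended fluctuation analysis and the autocorrelation function of a signal. Eur Phys J B 88:327
17. Løvsletten O. (2017) Consistency of detrended fluctuation analysis. Phys Rev E 96:012141
18. Duren P.L. (1970) Theory of $H^p$ Spaces. Academic Press, New York
19. Katznelson Y. (2004) An Introduction to Harmonic Analysis, 3rd edn. Cambridge University Press, Cambridge
20. von Bahr B., Esseen C.-G. (1965) Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. Ann Math Stat 36:299
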